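\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{titlepage}
\vskip 1cm
\begin{center}
{\Large\textbf{Measuring quantum entanglement in the multiverse\\[2mm] with the folded trispectrum}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\begin{abstract}
We ask which correlators of our universe can reveal entanglement with a causally disconnected universe. We first take an arbitrary entangled state whose reduced density matrix is Gaussian, homogeneous and isotropic. We then construct a non-entangled state with the same spectrum and the same tree-level bispectrum for every self-interaction. If the reduced density matrix is diagonal in particle number and the interactions are scale invariant, parity even derivative couplings switched on adiabatically, the two states share all tree-level correlators at generic momenta. We find that the degeneracy is lifted by the trispectrum in the folded limit. For the leading operators of the effective theory of inflation, with a nonzero collinear cubic coupling, we obtain a closed formula for the entanglement entropy of each mode in terms of the spectrum, bispectrum and trispectrum. The formula holds at tree level for modes that start deep inside the horizon, and the same three correlators fix every constant that it needs. In the simplest example, the entangled and non-entangled states have folded trispectra of equal size and opposite sign.
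\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

Eternal inflation and the string landscape lead to a picture with many causally disconnected universes~\cite{Vilenkin,Linde,BP}. Two of them that were created together may remain entangled. No signal can reach us from such a partner, but its existence would leave our universe in a mixed state, and one may hope to see this in the primordial fluctuations.

The entanglement between disconnected regions of de Sitter space was computed by Maldacena and Pimentel~\cite{MP}, and its effect on the spectrum was studied in~\cite{Kanno14}. Kanno~\cite{Kanno} then compared entangled states of two de Sitter spaces with particular product states, chosen to have the same particle number distribution. She found that their spectra differ by interference terms, and suggested that $N$-point functions could in principle tell whether our universe is entangled. Oscillating spectra from Gaussian entangled states were examined in~\cite{ABH,Kanno15,Adil}, and the bispectrum due to entanglement with an interacting spectator field in~\cite{BAH}. Most recently, Akama and Lin~\cite{AL} proposed that oscillations in the tensor spectrum and an enhanced squeezed bispectrum identify entanglement with a decoupled universe, and that excited states of a single universe cannot reproduce them.

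A test of entanglement, however, has to exclude a whole class of non-entangled states. The spectrum cannot do so, since it fixes only one of the three entries of the covariance matrix of a mode~\cite{HU}. The other two involve the decaying mode, which is ordinarily far too small to be observed directly~\cite{dPD}. Much is known about higher correlators in excited states. The bispectrum of mixed states was computed in~\cite{AP,AHTL,BF}. Excited states enhance the bispectrum and trispectrum in folded configurations~\cite{HT,Chen,GSU}, because the particles they contain can decay~\cite{GP}. These works predict correlators from a given state. To our knowledge, the inverse problem of obtaining the entanglement from the correlators has not been solved.

In this paper we solve it at tree level for Gaussian, homogeneous and isotropic states. We show that each entangled state has a non-entangled twin with the same spectrum and bispectrum, so that no feature of these two correlators is evidence of entanglement. For the entangled states of~\cite{Kanno}, the agreement extends to all $N$-point functions at generic momenta. We then show that the folded trispectrum supplies the missing information. Together with the lower correlators, it separates each entangled state from every non-entangled state in the class, and it gives the amount of entanglement through Eq.~(\ref{main}).

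Section~\ref{s2} describes the entangled state and its correlators. Section~\ref{s3} constructs the twin and compares the two states. In Section~\ref{s4} we compute the folded trispectrum and invert it, and in Section~\ref{s5} we apply the result to the states of~\cite{Kanno}. Section~\ref{s6} contains a summary and the limitations of the test. Two technical steps are proved in the appendices.

\section{Correlators for a general entangled state}
\label{s2}

As in~\cite{Kanno}, we take two de Sitter spaces BD1 and BD2 in a pure state $|\Psi\rangle\in{\cal H}_{\rm BD1}\otimes{\cal H}_{\rm BD2}$, and we live in BD2. The two spaces do not interact, but the field in BD2 may interact with itself. The observables are the equal-time correlators of this field at the end of inflation.

\subsection{Growing and decaying modes in de Sitter space}

Let $\phi$ be a massless scalar field in BD2, where the scale factor is $a=-1/(H\eta)$. In the interaction picture,
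\begin{equation}
\phi_{\bm k}(\eta)=\sigma_k\left[K_{-k}(\eta)\,a_{\bm k}+K_{k}(\eta)\,a^\dag_{-\bm k}\right],\qquad
\sigma_k=\frac{H}{\sqrt{2k^3}}\,,
\label{field}
\end{equation}
where $[a_{\bm k},a^\dag_{\bm p}]=(2\pi)^3\delta(\bm k-\bm p)$ and $a_{\bm k}$ annihilates the Bunch-Davies vacuum. The mode functions are $K_{\pm k}=(1\mp ik\eta)e^{\pm ik\eta}=C_k\pm iS_k$, with
\begin{equation}
C_k=\cos k\eta+k\eta\sin k\eta\,,\qquad S_k=\sin k\eta-k\eta\cos k\eta\,.
\end{equation}
The growing mode $C_k$ is even in $\eta$ and has $C_k(0)=1$. The decaying mode $S_k$ is odd and has $S_k(0)=0$. In terms of them,
\begin{equation}
\phi_{\bm k}=\sigma_k\left(C_kX_{\bm k}+S_kY_{\bm k}\right),\qquad
X_{\bm k}=a_{\bm k}+a^\dag_{-\bm k}\,,\qquad
Y_{\bm k}=-i\,(a_{\bm k}-a^\dag_{-\bm k})\,.
\end{equation}

\subsection{Reduced density matrix and entanglement entropy}

We assume that $\rho={\rm Tr}_{\rm BD1}|\Psi\rangle\langle\Psi|$ is Gaussian, homogeneous and isotropic, with zero mean. It is then specified by
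\begin{equation}
n_k=\langle a^\dag_{\bm k}a_{\bm k}\rangle\,,\qquad c_k=\langle a_{\bm k}a_{-\bm k}\rangle\,.
\end{equation}
Here and below the momentum conserving factor $(2\pi)^3\delta$ is omitted. We define
\begin{equation}
x_k=1+2n_k+2\re c_k\,,\qquad y_k=2\im c_k\,,\qquad z_k=1+2n_k-2\re c_k\,,
\label{xyz}
\end{equation}
and $w_k=x_k+iy_k$. Then $\langle XX\rangle=x$, $\langle YY\rangle=z$, $\langle XY\rangle=y+i$ and $\langle YX\rangle=y-i$.

We use the following standard facts about Gaussian states~\cite{Weedbrook}. The number
\begin{equation}
\nu_k=\sqrt{x_kz_k-y_k^2}
\end{equation}
satisfies $\nu_k\geq1$, and a Bogoliubov transformation brings $\rho$ to a thermal form with occupation numbers $(\nu_k-1)/2$. Hence $\nu_k$ fixes all the Schmidt coefficients of $|\Psi\rangle$, and the entanglement entropy per mode is
\begin{equation}
{\cal S}_k=\frac{\nu_k+1}{2}\ln\frac{\nu_k+1}{2}-\frac{\nu_k-1}{2}\ln\frac{\nu_k-1}{2}\,.
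\label{entropy}
\end{equation}
The two universes are non-entangled if and only if $\nu_k=1$ for all $k$.

Any values $x>0$, $y$ and $\nu\geq1$ can occur. Indeed, the squeezed state
\begin{equation}
\frac{1}{\cosh r}\sum_{j=0}^\infty(\tanh r)^j\,|j\rangle_{\rm BD1}|j\rangle_{\rm BD2}
\label{tms}
\end{equation}
of each mode has $x=z=\nu=\cosh2r$ and $y=0$. The canonical transformation $X\to\sqrt{x/\nu}\,X$, $Y\to\sqrt{\nu/x}\,Y+yX/\sqrt{x\nu}$ within BD2 then produces any desired $x$ and $y$ without changing $\nu$.

\subsection{Spectrum and higher correlators}
\label{s2.3}

The Wightman function is $W_k(\eta_1,\eta_2)=\langle\phi_{\bm k}(\eta_1)\phi_{-\bm k}(\eta_2)\rangle=F_k+i\Delta_k$, where
\begin{align}
F_k&=\sigma_k^2\left[\,x_kC_1C_2+y_k(C_1S_2+S_1C_2)+z_kS_1S_2\,\right],\nonumber\\
\Delta_k&=\sigma_k^2\left[\,C_1S_2-S_1C_2\,\right],
\label{W}
\end{align}
and $C_j=C_k(\eta_j)$, $S_j=S_k(\eta_j)$. The spectrum at $\eta\to0$ is
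\begin{equation}
{\cal P}(k)=x_k\left(\frac{H}{2\pi}\right)^2 .
\label{P}
\end{equation}
When only one time is sent to zero we obtain $W_k(0,\eta)=\sigma_k^2E_k(\eta)$, with
\begin{equation}
E_k=x_kC_k+(y_k+i)S_k=\alpha_kK_k+\beta_kK_{-k}\,,\qquad
\alpha_k=\frac{w_k^*+1}{2}\,,\quad\beta_k=\frac{w_k-1}{2}\,.
\label{E}
\end{equation}

For a product ${\cal O}$ of fields at $\eta=0$, interactions are included by the in-in formula~\cite{Weinberg},
\begin{align}
&\left\langle\bar{\rm T}e^{i\int H_{\rm int}d\eta}\,{\cal O}\,{\rm T}e^{-i\int H_{\rm int}d\eta}\right\rangle\nonumber\\
&\qquad=\sum_{r=0}^\infty i^r\int_{\eta_r<\dots<\eta_1<0}
\left\langle[H_{\rm int}(\eta_r),\dots[H_{\rm int}(\eta_1),{\cal O}]\dots]\right\rangle .
\label{inin}
\end{align}
In the diagrams generated by the first line, each vertex carries a label $\epsilon=+1$ or $-1$ and a factor $-i\epsilon$, according to whether it stands to the right or to the left of ${\cal O}$. Each line is $F\pm i\Delta$, with the sign fixed by the order of its two ends. In particular, an external line is $\sigma_k^2E_k$ for $\epsilon=+1$ and $\sigma_k^2E_k^*$ for $\epsilon=-1$. We keep connected tree diagrams throughout.

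An excited state has to be specified at some epoch, which we denote by $\eta\sim-L$. We therefore multiply the couplings by a switching function $\chi(-\eta/L)$. We require that $\chi$ be smooth and non-negative, that $\chi(0)=1$, and that $\chi$ and each of its derivatives decay exponentially. Compact support is allowed, and so is the choice $e^{\eta/L}$ used in~\cite{GPU}. Limits of large $L$ are taken at a fixed state and at a fixed order in the couplings.

We write $V(h_1,h_2,h_3)$ for the cubic vertex of $H_{\rm int}$, summed over the six ways of inserting functions $h_j(\eta)$ of momenta $\bm k_j$ into its legs. It is trilinear with real coefficients. The sum over the label of the vertex gives the bispectrum
\begin{equation}
B(k_1,k_2,k_3)=2\,\sigma_{k_1}^2\sigma_{k_2}^2\sigma_{k_3}^2\,\im\int_{-\infty}^0d\eta\,V(E_{k_1},E_{k_2},E_{k_3})\,.
\label{B}
\end{equation}

\section{Correlators for a non-entangled state}
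\label{s3}

We now look for the product state that imitates $|\Psi\rangle$ most closely. Instead of matching the particle number distribution as in~\cite{Kanno}, we match the external line~(\ref{E}).

\subsection{The non-entangled twin}

Consider the operators
\begin{equation}
b_{\bm k}=\frac{(1+w_k^*)\,a_{\bm k}+(1-w_k)\,a^\dag_{-\bm k}}{2\sqrt{x_k}}
=\frac{(1-iy_k)X_{\bm k}+ix_kY_{\bm k}}{2\sqrt{x_k}}\,.
\end{equation}
This is a Bogoliubov transformation, because $|1+w|^2-|1-w|^2=4x$. Let $|\Psi_0\rangle$ be the product of the vacuum of $b_{\bm k}$ with any pure state of BD1. We call it the twin of $|\Psi\rangle$, and mark its quantities with a superscript $(0)$. Inverting the transformation gives $X_{\bm k}=\sqrt{x}\,(b_{\bm k}+b^\dag_{-\bm k})$ and $Y_{\bm k}=[(y-i)b_{\bm k}+(y+i)b^\dag_{-\bm k}]/\sqrt{x}$. So the twin has the same $x_k$ and $y_k$ as $\rho$, while $z^{(0)}_k=(1+y_k^2)/x_k$. From Eq.~(\ref{W}),
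\begin{equation}
W_k(\eta_1,\eta_2)=W_k^{(0)}(\eta_1,\eta_2)+d_k\,\sigma_k^2\,S_k(\eta_1)S_k(\eta_2)\,,\qquad
d_k=\frac{\nu_k^2-1}{x_k}\,.
\label{split}
\end{equation}
Relative to the twin, the only effect of entanglement is thus extra noise in the decaying mode. The twin contains fewer particles, $n_k^{(0)}=n_k-d_k/4$. Since the last term of Eq.~(\ref{split}) is a positive kernel, the free-field energy density of the twin never exceeds that of $\rho$. Hence the twin cannot be excluded by an upper bound on the energy density.

\subsection{Spectrum, bispectrum and trispectrum}

Since $S_k(0)=0$, the last term of Eq.~(\ref{split}) drops out of every line that ends at $\eta=0$. Only lines joining two vertices can depend on $d_k$. The first tree diagram with such a line is the exchange contribution to the trispectrum $T$. The extra term is the same for all labels and time orderings, so the two vertices can be summed and integrated separately. With $s=|\bm k_1+\bm k_2|$ we obtain
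\begin{align}
T-T^{(0)}&=d_s\,M(\bm k_1,\bm k_2)\,M(\bm k_3,\bm k_4)+(2\leftrightarrow3)+(2\leftrightarrow4)\,,\label{dT}\\
M(\bm k_1,\bm k_2)&=2\,\sigma_{k_1}^2\sigma_{k_2}^2\sigma_s\,\im\int_{-\infty}^0d\eta\,V(E_{k_1},E_{k_2},S_s)\,.\nonumber
\end{align}
A similar factorization underlies the cutting rules for pure states~\cite{GPU}. We have shown the following.

\begin{result}
\label{r1}
For every self-interaction and every $L$, an entangled state and its twin have the same spectrum, the same tree-level bispectrum, and the same single-vertex contribution to every $N$-point function. Their tree-level trispectra differ by Eq.~(\ref{dT}).
\end{result}

The argument only requires a basis of real solutions in which one solution vanishes at the time of observation. It therefore holds on any homogeneous and isotropic background, and also for tensor modes with uncorrelated polarizations. In particular, the spectrum and tree-level bispectrum of the Gaussian state in~\cite{AL} are reproduced by a pure Bogoliubov state of a single universe. The argument does not cover~\cite{BAH}, where the second field interacts with the observed one.

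\subsection{All $N$-point functions at generic momenta}
\label{s3.3}

The degeneracy goes much further when $y_k=0$ for all $k$. This includes every $\rho$ that is diagonal in particle number, such as that of Eq.~(\ref{tms}).

We consider scale invariant, parity even derivative interactions. By this we mean that each term of $H_{\rm int}$ is a switching function times $a^{4-D}$ times a local product of three or more fields with $D$ derivatives in total. Each field carries at least one derivative and at most one time derivative, and the number of spatial derivatives is even. Such a vertex is invariant under $\eta\to-\eta$. It also produces no negative powers of $\eta$: if $D=3$ there is a time derivative, and $K'_{\pm k}=k^2\eta e^{\pm ik\eta}$ cancels the factor $1/\eta$.

Let $q_l$ be the magnitudes of the momenta on the internal and external lines of a tree. We call a configuration non-resonant if, in every tree, $\sum_lm_lq_l\neq0$ whenever $m_l\in\{0,\pm1,\pm2\}$ are not all zero. Different lines carry different partial sums of the external momenta, so the resonant configurations have measure zero.

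Apart from the switching functions, each integrand is a sum of polynomials times exponentials $e^{i\sum\omega_j\eta_j}$. Any nonempty set of vertices has a line leaving it, so in a non-resonant configuration the frequencies $\omega_j$ of that set do not add up to zero. Appendix~\ref{appA} shows that a time-ordered integral of this kind over $r$ times has a finite limit as $L\to\infty$. It also shows that the limit vanishes if the integrand has parity $(-1)^{r+1}$ under reflection of all the times.

Now insert Eq.~(\ref{split}) into every internal line of a tree and expand. The term without any $d_k$ is the diagram of the twin. In any other term, cut all the lines that carry a factor $d_k$. The label sums and time integrals then factorize over the resulting pieces, and each piece has a finite limit. Since the diagram is a tree, some piece touches exactly one cut line. It has $r\geq1$ vertices and one leg $S_q(\eta)$, and its other lines are $F^{(0)}\pm i\Delta$.

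Fix an ordering of the $r$ times in this piece, and take a term with $m$ factors of $\Delta$. There are two cases.
\begin{itemize}
\item Suppose $r+m$ is odd. Reversing all the labels changes the sign of each vertex and of each $\Delta$, which multiplies the term by $(-1)^{r+m}=-1$. The sum over labels therefore vanishes.
\item Suppose $r+m$ is even. For $y=0$, Eq.~(\ref{W}) shows that $F^{(0)}$ is even under reflection of all times, while $\Delta$ and $S_q$ are odd. The integrand has parity $(-1)^{m+1}=(-1)^{r+1}$, so its integral tends to zero.
\end{itemize}
The piece vanishes in the limit, and so does every term containing $d_k$.

\begin{result}
\label{r2}
Let $y_k=0$ for all $k$, and let the interactions be scale invariant, parity even derivative couplings. Then for every $N$, the tree-level $N$-point functions of the entangled state and of its twin have the same limit as $L\to\infty$ in all non-resonant configurations, however large the entanglement is.
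\end{result}

The parity argument is related to those used in the no-go theorems for parity odd trispectra~\cite{Liu,Cabass}. Result~\ref{r2} tells us that a tree-level test which works for all states must use resonant configurations.

\section{Entanglement from the folded trispectrum}
\label{s4}

In this section we take the leading operators of the effective theory of inflation in the decoupling limit~\cite{Cheung}, with the sound speed scaled to one,
\begin{equation}
H_{\rm int}=\frac{\chi}{6H\eta}\int d^3r\left[\lambda_1\phi'^3+\lambda_2\,\phi'(\nabla\phi)^2\right]+H_4\,,\qquad
\lambda\equiv\lambda_1+\lambda_2\neq0\,.
\label{Hint}
\end{equation}
Here $H_4$ is any combination of $\phi'^4$, $\phi'^2(\nabla\phi)^2$ and $(\nabla\phi)^4$ whose coefficients are constants times $\chi$ or $\chi^2$. It includes the terms generated by the Legendre transformation. The cubic vertex is
\begin{equation}
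V(h_1,h_2,h_3)=\frac{\chi}{H\eta}\left[\lambda_1h_1'h_2'h_3'-\frac{\lambda_2}{3}\left(\bm k_2\cdot\bm k_3\,h_1'h_2h_3+\text{cyclic}\right)\right].
\label{V}
\end{equation}
We assume that $n_k$ and $c_k$ are bounded and continuous, and that they vanish above some $k_{\max}$, as is natural in an effective theory. We allow $y_k\neq0$.

\subsection{Bispectrum}

We first take a triangle that is not folded. As $L\to\infty$, elementary integrals give $\int V(K_{k_1},K_{k_2},K_{k_3})\,d\eta\to i\psi(k_1,k_2,k_3)$, where, with $k_T=k_1+k_2+k_3$,
\begin{equation}
H\psi=\frac{2\lambda_1(k_1k_2k_3)^2}{k_T^3}
+\frac{\lambda_2}{6}\sum_{\rm cyclic}k_1^2(k_1^2-k_2^2-k_3^2)
\left[\frac{1}{k_T}+\frac{k_2+k_3}{k_T^2}+\frac{2k_2k_3}{k_T^3}\right].
\label{psi}
\end{equation}
This formula holds for either sign of each $k_j$. The function $\psi$ is real, it is odd under reversal of all three signs, and its leading pole at $k_T=0$ is $2\lambda(k_1k_2k_3)^2/(Hk_T^3)$. We insert $E=xC+(y+i)S$ into Eq.~(\ref{B}). The terms with an even number of factors $S$ cancel because $\psi$ is odd, and we are left with
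\begin{equation}
\frac{B}{2\sigma_{k_1}^2\sigma_{k_2}^2\sigma_{k_3}^2}
=x_2x_3J_1+x_3x_1J_2+x_1x_2J_3+(y_1y_2+y_2y_3+y_3y_1-1)\,J_0+O(L^{-1})\,.
\label{Boff}
\end{equation}
Here $x_j=x_{k_j}$ and $y_j=y_{k_j}$, and with sums over the signs $e_j=\pm1$,
\begin{equation}
J_j=\frac18\sum e_j\,\psi(e_1k_1,e_2k_2,e_3k_3)\,,\qquad
J_0=-\frac18\sum e_1e_2e_3\,\psi(e_1k_1,e_2k_2,e_3k_3)\,.
\end{equation}
For example,
\begin{equation}
B(k,k,k)\to\frac{H^5}{216\,k^6}\left[\,3(28\lambda_1-11\lambda_2)\,x_k^2+16(5\lambda_1-\lambda_2)(3y_k^2-1)\right].
\label{Beq}
\end{equation}

Next we take a nearly folded triangle with sides $k$, $k$ and $s=2k-\delta$, and let $L$ grow with $k$ fixed and $\delta L$ bounded. Each function $V(K_{\pm k},K_{\pm k},K_{\pm s})$ is $\chi$ times a quadratic polynomial times an exponential. For six of the eight choices of signs the frequency is at least $s$ in magnitude. One integration by parts shows that their integrals over any interval are $O(L^2)$. The other two choices are resonant. They are
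\begin{equation}
V(K_k,K_k,K_{-s})\simeq v(\eta)\equiv\frac{4\lambda k^6}{H}\,\chi\,\eta^2e^{i\delta\eta}
\label{v}
\end{equation}
and its complex conjugate. The terms omitted in Eq.~(\ref{v}) have a lower power of $\eta$ or a factor of $\delta$, so they also integrate to $O(L^2)$. We define
\begin{equation}
f(\delta)=f_R+if_I=\int_{-\infty}^0d\eta\,\chi\,\eta^2e^{i\delta\eta}\,,\qquad I=f(0)>0\,,
\end{equation}
which are of order $L^3$. Equations~(\ref{E}) and~(\ref{B}) then give
\begin{equation}
B(k,k,s)=\frac{\lambda H^5}{32k^3}\,\im\left[Zf(\delta)\right]+O(L^2)\,,
\label{Bfold}
\end{equation}
where
\begin{equation}
Z=4\left(\alpha_k^2\beta_s-\beta_k^{*2}\alpha_s^*\right)=2w_k^*w_s-w_k^{*2}-1\,.
\end{equation}

\subsection{Trispectrum}

We take four momenta of equal length $k$, with $|\bm k_1+\bm k_2|=s=2k-\delta$. The other two exchanged momenta, $t=|\bm k_1+\bm k_3|$ and $u=|\bm k_1+\bm k_4|$, satisfy $s^2+t^2+u^2=4k^2$. Hence $t,u\leq2\sqrt{k\delta}$. The folded limit is $\delta\to0$, where $\bm k_1=\bm k_2=-\bm k_3=-\bm k_4$. We show first that only the $s$-channel contributes at order $L^6$.

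The contact diagram is a single integral of a polynomial of degree four times bounded exponentials and a switching function. It is therefore $O(L^5)$ for any $H_4$.

In the $t$-channel, the exchanged momentum $\bm q=-\bm k_1-\bm k_3$ obeys $\bm q\cdot\bm k_1=\bm q\cdot\bm k_3=-t^2/2$. The exchanged mode thus enters Eq.~(\ref{V}) only as $\sigma_tK'_{\pm t}$ or as $t^2\sigma_tK_{\pm t}$, and both carry the factor $t^2\sigma_t=H\sqrt{t/2}$. At fixed $k$, each vertex is then bounded by a constant times $\sqrt t\,\chi\,(1+k|\eta|)^2$. Since $n_t$ and $c_t$ are bounded, the diagram is $O(tL^6)=O(\sqrt\delta\,L^6)$. The same holds for the $u$-channel.

For the $s$-channel we introduce the linear operators $Ah=V(E_k,E_k,h)$ and $\bar Ah=V(E_k^*,E_k^*,h)$. A subscript $j$ means that the operator acts on the time $\eta_j$. The double commutator in Eq.~(\ref{inin}) gives
\begin{align}
T_s&=-2\sigma_k^8\int_{\eta_2<\eta_1<0}(\bar A_1-A_1)\left[\bar A_2W_s(\eta_2,\eta_1)-A_2W_s(\eta_1,\eta_2)\right]\nonumber\\
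&=-4\sigma_k^8\,\re\int_{\eta_2<\eta_1<0}(A_1-\bar A_1)\,A_2\,W_s(\eta_1,\eta_2)\,.
\label{Ts}
\end{align}
The factor 2 in the first line counts which pair of external legs is attached to the later vertex. From Eq.~(\ref{field}),
\begin{equation}
\frac{W_s(\eta_1,\eta_2)}{\sigma_s^2}
=K_{-s}(\eta_1)\left[(n_s+1)K_s+c_sK_{-s}\right](\eta_2)
+K_s(\eta_1)\left[n_sK_{-s}+c_s^*K_s\right](\eta_2)\,.
\end{equation}
Suppose that at either vertex we pick a non-resonant term, or a term omitted in Eq.~(\ref{v}). Integrating over that time first gives $O(L^2)$, uniformly in the other time, and so the double integral is $O(L^5)$. Up to this error we may set
\begin{align}
AK_{-s}&=\alpha_k^2\,v\,,&(A-\bar A)K_{-s}&=w_k^*\,v\,,\nonumber\\
AK_{s}&=\beta_k^2\,v^*\,,&(A-\bar A)K_{s}&=-w_k\,v^*\,,
\end{align}
where we used $\alpha_k^2-\beta_k^{*2}=w_k^*$. With $v_j=v(\eta_j)$, the integrand in the second line of Eq.~(\ref{Ts}) becomes $\sigma_s^2$ times
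\begin{equation}
w_k^*v_1\left[(n_s+1)\beta_k^2v_2^*+c_s\alpha_k^2v_2\right]
-w_kv_1^*\left[n_s\alpha_k^2v_2+c_s^*\beta_k^2v_2^*\right].
\end{equation}
Only the real part is needed, so we may conjugate the second term. This turns the expression into
\begin{equation}
\frac{w_k^*}{4}\left[w_k^2+1-2w_k(2n_s+1)\right]v_1v_2^*+c_s\,w_k^{*2}\,v_1v_2\,.
\end{equation}
The product $v_1v_2$ is symmetric, so its ordered integral is half of the unordered one. For the other product we define
\begin{equation}
G(\delta)=\int_{\eta_2<\eta_1<0}\chi_1\chi_2\,\eta_1^2\eta_2^2\,e^{i\delta(\eta_1-\eta_2)}\,,
\end{equation}
which satisfies $\re G=|f|^2/2$ and $G(0)=I^2/2$. Collecting the factors, we find
\begin{align}
T={}&\frac{\lambda^2H^8}{16k^3}\,\re\Big\{\left[2|w_k|^2(2n_s+1)-w_k^*(w_k^2+1)\right]G-2c_sw_k^{*2}f^2\Big\}\nonumber\\
&+O(L^5)+O(\sqrt\delta\,L^6)\,.
\label{T}
\end{align}
As a check, the leading terms of Eqs.~(\ref{Bfold}) and~(\ref{T}) vanish in the Bunch-Davies vacuum. They also vanish when the modes $k$ and $2k$ are thermal at a common temperature, $c=0$, $w_k=\coth\theta$ and $w_{2k}=\coth2\theta$, as detailed balance requires.

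Let $T_{\rm fold}(k)$ be the limit of the connected trispectrum as $\delta\to0$, and define
\begin{equation}
\tau_k=\frac{16k^3\,T_{\rm fold}(k)}{\lambda^2H^8I^2}\,.
\label{tau}
\end{equation}
Substituting $2n_s+1=(x_s+z_s)/2$ and $2c_s=(x_s-z_s)/2+iy_s$ into Eq.~(\ref{T}), we obtain
\begin{equation}
\tau_k=x_k^2\,z_{2k}+y_k^2\,x_{2k}-2x_ky_ky_{2k}-\frac{x_k}{2}\left(x_k^2+y_k^2+1\right)+O(L^{-1})\,.
\label{tau2}
\end{equation}
The variance $z_{2k}$ of the decaying mode appears with the coefficient $x_k^2$, which is positive in every state. It is not suppressed by the expansion, because the conversion between one quantum of momentum $2k$ and two collinear quanta of momentum $k$ takes place inside the horizon. This process records $Y_{2\bm k}$ in the growing modes of momentum $k$.

\subsection{Reconstruction of the entanglement}

We eliminate $z_{2k}=(\nu_{2k}^2+y_{2k}^2)/x_{2k}$ from Eq.~(\ref{tau2}). Up to corrections of order $1/L$, this gives
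\begin{equation}
\boxed{\;\nu_{2k}^2=\frac{1}{x_k^2}\left[\,x_{2k}\,\tau_k+\frac{x_kx_{2k}}{2}\left(x_k^2+y_k^2+1\right)-\left(x_ky_{2k}-x_{2k}y_k\right)^2\right].\;}
\label{main}
\end{equation}
It remains to show that everything on the right-hand side is fixed by the correlators, taken at leading order in large $L$. We do this in four steps.

\begin{enumerate}
\item For $k>k_{\max}$ we have $x_k=1$. The spectrum~(\ref{P}) at large $k$ therefore gives $H$, and then the spectrum gives $x_k$ for all $k$.

\item For triangles with all sides above $k_{\max}$, we have $B=2\sigma_{k_1}^2\sigma_{k_2}^2\sigma_{k_3}^2\psi$. This determines the rational function $\psi$. Its leading pole is proportional to $\lambda_1+\lambda_2$ and its equilateral value to $4\lambda_1-17\lambda_2$, so both couplings are fixed.

\item On a triangle $(k,k,q)$ with $0<q<2k$, Eq.~(\ref{Boff}) now gives $(y_k^2+2y_ky_q)J_0$. As a function of $q$, $J_0$ is rational, and it behaves as $\lambda k^4q^2/[2H(2k-q)^3]$ near $q=2k$. Since $\lambda\neq0$, it has only finitely many zeros. By continuity we know $y_k^2+2y_ky_q$ for all $0<q\leq2k$. Taking $q=k$ and $q=2k$, we obtain $y_k^2$ and $y_ky_{2k}$ for every $k$. This is all that Eq.~(\ref{main}) needs. Except for two special ratios $\lambda_1:\lambda_2$, the triangles $(k,k,k)$, $(2k,2k,2k)$ and $(2k,2k,k)$ are enough.

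\item The last unknown is $I$, which does not depend on $k$. Suppose first that $w_k\neq1$ for some $k$, and let $k_*$ be the supremum of such $k$. Choose $k>k_*/2$ with $w_k\neq1$. Then $w_{2k}=1$ and $Z=-(w_k^*-1)^2\neq0$, and both $\re Z$ and $|\im Z|$ are known from the previous steps. If $\im Z\neq0$, the magnitude of Eq.~(\ref{Bfold}) at $\delta=0$ gives $I$. If $\im Z=0$, Eq.~(\ref{Bfold}) gives $f_I(\delta)$, and the Dirichlet integral yields
\begin{equation}
I=-\frac{2}{\pi}\int_0^\infty\frac{d\delta}{\delta}\,f_I(\delta)\,.
\end{equation}

Suppose instead that $w_k=1$ for all $k$, so that the spectrum and bispectrum are those of the Bunch-Davies vacuum. Then Eq.~(\ref{T}) reduces to
\begin{equation}
T=\frac{\lambda^2H^8}{16k^3}\left(\nu_{2k}^2-1\right)f_R(\delta)^2\,.
\end{equation}
The function $f_R$ is real analytic because $\chi$ decays exponentially. Hence $T$ determines $(\nu_{2k}^2-1)^{1/2}f_R$ up to an overall sign. Inverting the cosine transform gives $(\nu_{2k}^2-1)^{1/2}\,\eta^2\chi(-\eta/L)$, and the condition $\chi(0)=1$ fixes $\nu_{2k}$ directly.
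\end{enumerate}

\begin{result}
\label{r3}
Let the interaction be of the form~(\ref{Hint}). Let $\rho$ be Gaussian, homogeneous and isotropic, with $n_k$ and $c_k$ bounded, continuous and zero at large $k$. Then the tree-level spectrum, bispectrum and trispectrum, at leading order in large $L$, determine $\nu_k$ and the entanglement entropy~(\ref{entropy}) for every $k$, with $\nu_k$ given by Eq.~(\ref{main}). No prior knowledge of $H$, $\lambda_1$, $\lambda_2$, $H_4$, $L$ or $\chi$ is required. In particular, no non-entangled state of this class reproduces the three correlators of an entangled one, even with different values of these parameters.
\end{result}

By Result~\ref{r1}, the trispectrum cannot be left out. Four-point functions are thus both necessary and sufficient.

\section{An example with one-particle states}
\label{s5}

For $y=0$, the leading terms of Eqs.~(\ref{Bfold}) and~(\ref{T}) become
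\begin{equation}
B=\frac{\lambda H^5}{32k^3}\,Z_x\,f_I\,,\qquad
T=\frac{\lambda^2H^8}{32k^3}\,x_k\left(Z_x\,f_I^2+Z_z\,f_R^2\right),
\label{y0}
\end{equation}
where
\begin{equation}
Z_x=2x_kx_{2k}-x_k^2-1\,,\qquad Z_z=2x_kz_{2k}-x_k^2-1\,.
\end{equation}
The cosine and sine transforms of a function on a half-line have the same norm, so $\int_0^\infty f_R^2\,d\delta=\int_0^\infty f_I^2\,d\delta$. For $Z_x\neq0$, the profiles~(\ref{y0}) therefore obey
\begin{equation}
\frac{\int_0^\infty T\,d\delta}{\int_0^\infty B^2\,d\delta}=\frac{32k^3}{H^2}\,\frac{x_k\,(Z_x+Z_z)}{Z_x^2}\,.
\end{equation}
The couplings and the switching function have cancelled. This sum rule gives $z_{2k}$, and hence $\nu_{2k}^2=x_{2k}z_{2k}$, in one step.

We now put each mode in the entangled state of~\cite{Kanno},
\begin{equation}
{\cal C}\left(|0\rangle_{\rm BD1}|0\rangle_{\rm BD2}+{\cal E}\,|1\rangle_{\rm BD1}|1\rangle_{\rm BD2}\right),\qquad|{\cal C}|^2\left(1+|{\cal E}|^2\right)=1\,.
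\label{kanno}
\end{equation}
It has $n=1-|{\cal C}|^2$ and $c=0$, so $x=z=3-2|{\cal C}|^2$ and $y=0$. Equation~(\ref{P}) then agrees with the spectrum found in~\cite{Kanno}. This state is not Gaussian, but Appendix~\ref{appB} shows that its tree-level correlators at generic momenta equal those of the state~(\ref{tms}) with the same $n$. Our formulas for the correlators therefore apply, with the folded limit approached through generic momenta. The same is true of the two-particle entangled state of~\cite{Kanno}, which has $x=z=3$.

The twin has the same $x$ and has $z=1/x$. If $x$ takes the same value at $k$ and $2k$, Eq.~(\ref{y0}) gives
\begin{equation}
T=\frac{\lambda^2H^8}{32k^3}\,x\left(x^2-1\right)\times
\begin{cases}
f_I^2+f_R^2&\text{for the entangled state,}\\
f_I^2-f_R^2&\text{for its twin.}
\end{cases}
\label{pm}
\end{equation}
For instance, $\chi=e^{\eta/L}$ gives $f=2L^3/(1+i\delta L)^3$. When $\delta L\gg1$ we have $f_R/f_I\to0$ and the two states agree, as expected from Result~\ref{r2}. At $\delta=0$ we have $f_I=0$ for any $\chi$, and the leading trispectra are equal and opposite. For the maximally entangled state, $|{\cal C}|^2=1/2$, they are
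\begin{equation}
T_{\rm fold}=+\frac{3\lambda^2H^8I^2}{16k^3}\,,\qquad T^{(0)}_{\rm fold}=-\frac{3\lambda^2H^8I^2}{16k^3}\,.
\end{equation}
Thus two states with identical spectra and bispectra are told apart by a sign that does not depend on the couplings.

\section{Summary and discussion}
\label{s6}

We have determined which correlators reveal entanglement with a causally disconnected universe when the state of our universe is Gaussian, homogeneous and isotropic. Every entangled state differs from a non-entangled twin only by noise in the decaying mode. This noise is absent from the spectrum and the tree-level bispectrum, so modulations in them do not decide whether there is entanglement. When $y_k=0$ and scale invariant, parity even derivative interactions are switched on adiabatically, it is absent from all tree-level correlators at generic momenta. It does enter the folded trispectrum at leading order, and Eq.~(\ref{main}) converts that trispectrum into the entanglement entropy of each mode.

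What Eq.~(\ref{main}) measures is the mixedness of $\rho$. Reading it as entanglement with BD1 relies on the premise of~\cite{Kanno} that the two universes together are in a pure state. No observation within BD2 can identify the system that purifies $\rho$.

Some restriction on the state, such as Gaussianity, is also unavoidable. To see this, keep finitely many modes, and let $p[\phi]$ be the probability density of the field at the time of observation in any mixed state. The wave function $\sqrt{p[\phi]}$, evolved backwards with the full Hamiltonian, is a pure initial state with exactly the same field correlators at that time. The suggestion of~\cite{Kanno} that $N$-point functions can distinguish entangled from non-entangled states therefore fails for unrestricted states, while Result~\ref{r3} establishes it for Gaussian ones. For the non-Gaussian states of Appendix~\ref{appB}, Eq.~(\ref{main}) still gives $x_kz_k-y_k^2$. Equation~(\ref{entropy}) is then an upper bound on the entanglement entropy, since Gaussian states maximize the entropy at fixed second moments~\cite{WGC}.

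Our calculation is restricted to tree level on a fixed de Sitter background. Loops can depend on $d_k$. As a rough estimate, for occupation numbers of order one, neglecting the depletion of the initial particles requires $\lambda^2H^4(kL)^5\ll1$. This is compatible with $kL\gg1$ at weak coupling. Result~\ref{r3} does not cover the case $\lambda_1+\lambda_2=0$, which includes DBI inflation, although Results~\ref{r1} and~\ref{r2} do. Finally, we have made no forecast of detectability. The signal is enhanced by $(kL)^6$ but is confined to a range $\delta\sim1/L$, and Eq.~(\ref{T}) provides a starting point for such a study.

\appendix

\section{Time integrals away from resonance}
\label{appA}

Let $\Phi(\eta_1,\dots,\eta_r)$ be a finite sum of polynomials times exponentials $e^{i\sum\omega_j\eta_j}$. Assume that in each term no nonempty subset of the $\omega_j$ sums to zero. We show that, for any switching functions $\chi_j$,
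\begin{equation}
\int_{\eta_r<\dots<\eta_1<0}\Phi\prod_{j=1}^r\chi_j(-\eta_j/L)=\Lambda[\Phi]+O(L^{-1})\,,\qquad
\Lambda[\Phi^-]=(-1)^r\Lambda[\Phi]\,,
\label{lemma}
\end{equation}
where $\Lambda$ is a linear functional independent of $L$ and $\chi_j$, and $\Phi^-$ denotes $\Phi$ with all times reflected.

For a polynomial $p$ and $\omega\neq0$, the function $p\,e^{i\omega\eta}$ has a unique antiderivative of the same form,
\begin{equation}
{\cal A}\left[p\,e^{i\omega\eta}\right]=e^{i\omega\eta}\sum_{j\geq0}\frac{(-1)^j\,\partial_\eta^jp}{(i\omega)^{j+1}}\,.
\end{equation}
By uniqueness, ${\cal A}$ anticommutes with the reflection $\eta\to-\eta$. To define $\Lambda$, apply ${\cal A}$ in $\eta_r$ and set $\eta_r=\eta_{r-1}$, then apply ${\cal A}$ in $\eta_{r-1}$, and so on, setting $\eta_1=0$ at the end. The frequencies met along the way are partial sums of the $\omega_j$, so they do not vanish. Each of the $r$ steps contributes a minus sign under reflection, which proves the second part of Eq.~(\ref{lemma}).

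For the first part, let $h$ be a smooth function that decays exponentially together with each of its derivatives. Integrating by parts $R$ times gives
\begin{equation}
\int_{-\infty}^\eta p(\xi)\,h(-\xi/L)\,e^{i\omega\xi}\,d\xi
=e^{i\omega\eta}\sum_{j=0}^{R-1}\frac{(-1)^j\,\partial_\eta^j\left[p(\eta)h(-\eta/L)\right]}{(i\omega)^{j+1}}
+O\!\left(L^{\deg p+1-R}\right),
\end{equation}
uniformly in $\eta\leq0$. The later integrations multiply the remainder by at most a fixed power of $L$, so it is negligible for large enough $R$. The terms in which $h$ is not differentiated add up to $h\,{\cal A}[p\,e^{i\omega\eta}]$. The other terms have the same form as the original integrand, with at least one explicit factor $1/L$. We repeat this step for all $r$ integrations and use $\chi_j(0)=1$, which proves the first part of Eq.~(\ref{lemma}).

In particular, $\Lambda[\Phi]=0$ whenever $\Phi^-=(-1)^{r+1}\Phi$.

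\section{States that are products over pairs of modes}
\label{appB}

We work in a periodic box and drop the zero mode. Let $\rho$ be a product over the pairs $\{\bm q,-\bm q\}$ of translation invariant states with finite moments, not necessarily Gaussian. Call the $N$ external momenta generic if the sum over any nonempty proper subset is nonzero, and if two such sums agree up to sign only for equal or complementary subsets. We show that, for generic momenta, the tree-level terms of Eq.~(\ref{inin}) depend only on the second moments of $\rho$.

A tree-level term has $r$ vertices with $N+2(r-1)$ legs in total. Fix the momenta of all these legs. The expectation value factorizes over the pairs $\{\bm q,-\bm q\}$. By translation invariance, it vanishes unless $\bm q$ and $-\bm q$ occur equally often in each pair. We can therefore join the fields two by two into momentum conserving lines. For generic momenta no two external fields are joined to each other, so the resulting graph has $r-1$ internal lines. All the external legs lie in one component, because no proper subset of their momenta sums to zero.

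Suppose that $r'\geq1$ vertices lay outside this component. They would use at least $3r'/2$ internal lines. This would leave fewer than the $r-r'-1$ lines needed to connect the remaining vertices. Hence the graph is connected, and it is a tree.

For generic momenta, different lines of a tree belong to different pairs $\{\bm q,-\bm q\}$. Each pair that occurs therefore contains exactly two fields, and the expectation value is a product of second moments. It equals the value in the Gaussian state with the same $n_k$ and $c_k$.

\end{document}
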